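# The Dolbeault blow-up formula with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blow-up formula of Rao–Yang–Yang and its later extensions compute the Dolbeault cohomology of a blow-up with coefficients pulled back from the base. We remove this restriction. For every bounded complex of $\mathcal O$-modules on the blow-up we construct a natural comparison map and describe its cone in terms of data on the centre. We determine exactly when the map is an isomorphism in all form degrees up to a given one. We also prove that the original formula, with ordinary pull-backs, holds for a coherent sheaf if and only if the sheaf is Tor-independent of the centre. The same method gives a blow-up sequence for Hochschild cohomology.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n$, not necessarily compact. Let $\iota:Z\hookrightarrow X$ be a closed submanifold of codimension $r\ge2$ and dimension $d=n-r$, with ideal sheaf $\mathcal I$ and normal bundle $N$. Let $\pi:\tilde X\to X$ be the blow-up along $Z$, let $j:E\hookrightarrow\tilde X$ be the exceptional divisor, and let $\varpi:E\to Z$ be the projection, with fibres $E_z\cong\mathbb P^{r-1}$.

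We put $\mathcal O(1)=\mathcal O_{\tilde X}(-E)$, so that $G(aE)=G(-a)$ for a sheaf $G$. For a complex $V$ of $\mathcal O$-modules on a manifold $Y$ we write $H^{p,q}(Y,V)=\mathbb H^q(Y,\Omega^p_Y\otimes V)$.

### 1.1. Previous results

For $X$ compact and $W$ a holomorphic vector bundle on $X$, Rao, Yang and Yang [RYY, Theorem 1.2] proved
$$
H^{p,q}(\tilde X,\pi^*W)\cong H^{p,q}(X,W)\oplus\bigoplus_{a=1}^{r-1}H^{p-a,q-a}(Z,\iota^*W).\tag{1}
$$
For trivial coefficients see also [Gr, GNA, St]. Meng [Me] removed the compactness assumption, and Rao–Yang–Yang–Yu [RYYY] treated positive characteristic.

The most general version I know is due to Liu and Rao [LR, Corollary 1.6]. It is a sheaf-level form of (1) for any $M\in D^b(\mathcal O_X)$, with the derived pull-backs $L\pi^*M$ and $L\iota^*M$. They also give a torsion-free sheaf on $\mathbb P^2$ for which (1) fails with ordinary pull-backs.

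In all these theorems the coefficients come from $X$. This excludes every ample line bundle on $\tilde X$. It also excludes $\omega_{\tilde X}^{-1}$, which is needed for the question in [RYY, §6.4]: is there a blow-up formula for Hochschild cohomology?

Some special coefficients that are not pull-backs have been studied. Totaro [To, §§4, 6] proves the vanishing of the higher direct images of forms twisted by a $\pi$-ample line bundle, and computes direct images of such sheaves. The polyvector fields that lift to $\tilde X$ are described by Polishchuk [Po] for Poisson structures, and by Lapointe–Matviichuk–Pym–Zupancic [LMPZ, Theorem 3.3] in general.

### 1.2. New results

Let $h\in H^1(E,\Omega^1_E)$ be the first Chern class of $\mathcal O_E(1)$. For $1\le a\le r-1$ define the Gysin morphism
$$
\gamma_a:\ j_*\varpi^*\Omega_Z^{p-a}[-a]\xrightarrow{\ h^{a-1}\wedge\ }j_*\Omega_E^{p-1}[-1]\longrightarrow\Omega^p_{\tilde X}.
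$$
The last arrow is the connecting morphism of the residue sequence
$$
0\to\Omega^p_{\tilde X}\to\Omega^p_{\tilde X}(\log E)\to j_*\Omega^{p-1}_E\to0 .
$$
Together with the pull-back of forms, the $\gamma_a$ give a morphism in $D^b(\mathcal O_{\tilde X})$:
$$
\psi^p:\ \pi^*\Omega^p_X\oplus\bigoplus_{a=1}^{r-1}j_*\varpi^*\Omega_Z^{p-a}[-a]\longrightarrow\Omega^p_{\tilde X}.
$$

For any $V\in D^b(\mathcal O_{\tilde X})$ put
$$
V_k=R\varpi_*\big(Lj^*V\otimes\mathcal O_E(-k)\big)\in D^b(\mathcal O_Z),\qquad 0\le k\le r-1 .
$$
Applying $R\pi_*(-\otimes^LV)$ to $\psi^p$ and using the projection formula gives the *comparison map*
$$
\Psi^p_V:\ (\Omega^p_X\otimes R\pi_*V)\oplus\bigoplus_{a=1}^{r-1}\iota_*(\Omega_Z^{p-a}\otimes V_0)[-a]\longrightarrow R\pi_*(\Omega^p_{\tilde X}\otimes V).
$$

Let $F^p_a\subset\Omega^p_X|_Z$ be the subbundle spanned by products with at least $a$ factors in $N^*$. Thus $F^p_a/F^p_{a+1}=\Lambda^aN^*\otimes\Omega_Z^{p-a}$. Define vector bundles on $Z$ by
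$$
A^p_{a,a}=F^p_a,\qquad A^p_{a,k}=\Lambda^kN^*\otimes\Omega_Z^{p-a}\quad(0\le k<a).
$$

An object $D$ is an *iterated extension* of $Y_1,\dots,Y_l$ if there are morphisms $0=D_0\to D_1\to\dots\to D_l\cong D$ whose cones are the $Y_i$, in some order.

**Theorem A.** *For every $V\in D^b(\mathcal O_{\tilde X})$ and every $p$, the cone $D^p(V)$ of $\Psi^p_V$ is an iterated extension of the objects*
$$
\iota_*(A^p_{a,k}\otimes V_k)[k-a],\qquad 1\le k\le a\le\min(p,r-1).
$$
*Consequently there is a long exact sequence*
$$
\cdots\to H^{p,q}(X,R\pi_*V)\oplus\bigoplus_{a=1}^{r-1}H^{p-a,q-a}(Z,V_0)\to H^{p,q}(\tilde X,V)\to\mathbb H^q(X,D^p(V))\to\cdots,
$$
*and $\mathbb H^\bullet(X,D^p(V))$ is the abutment of a finite spectral sequence whose first page in total degree $q$ is*
$$
\bigoplus_{1\le k\le a\le\min(p,r-1)}\mathbb H^{q-a+k}(Z,A^p_{a,k}\otimes V_k).
$$
*If $r=2$ or $p=1$, then $D^p(V)\cong\iota_*(F^p_1\otimes V_1)$.*

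For $V=L\pi^*M$ one has $R\pi_*V=M$, $V_0=L\iota^*M$ and $V_1=\dots=V_{r-1}=0$. So Theorem A contains (1), Meng's non-compact version, and the Dolbeault formula of Liu–Rao. Its proof uses none of them.

The next theorem gives the exact range of the direct-sum formula.

**Theorem B.** *Let $V\in D^b(\mathcal O_{\tilde X})$ and $1\le s\le r-1$.*

1. *$\Psi^p_V$ is an isomorphism for all $p\le s$ if and only if $V_1=\dots=V_s=0$. If this holds for $s=r-1$, then $\Psi^p_V$ is an isomorphism for all $p$.*
2. *If $V$ is a vector bundle, the condition in part 1 says that $H^\bullet(E_z,V|_{E_z}(-k))=0$ for all $z\in Z$ and $1\le k\le s$. For $s=r-1$ it holds if and only if $V$ is the pull-back of a vector bundle on $X$.*

For $s<r-1$ this gives direct-sum formulas for bundles that are not pull-backs; see §5.

Next we identify all the coherent sheaves for which the failure found by Liu and Rao occurs.

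**Theorem C.** *Let $\mathcal M$ be a coherent sheaf on $X$, and let $\pi^*\mathcal M$ and $\iota^*\mathcal M$ be its ordinary pull-backs. The following are equivalent.*

- *(i) $\mathcal Tor_1^{\mathcal O_X}(\mathcal M,\mathcal O_Z)=0$.*
- *(ii) For every $p$, the pull-back of forms extends to an isomorphism*
$$
(\Omega^p_X\otimes\mathcal M)\oplus\bigoplus_{a=1}^{r-1}\iota_*(\Omega_Z^{p-a}\otimes\iota^*\mathcal M)[-a]\ \cong\ R\pi_*(\Omega^p_{\tilde X}\otimes\pi^*\mathcal M).
$$
- *(iii) The pull-back $\Omega^p_X\otimes\mathcal M\to\pi_*(\Omega^p_{\tilde X}\otimes\pi^*\mathcal M)$ is bijective for $p=1$ and $p=2$.*

*If $X$ is projective and $\mathcal L$ is very ample, these conditions are also equivalent to:*

- *(iv) For infinitely many integers $m$, the two sides of (1) with $W=\mathcal M\otimes\mathcal L^m$ have the same dimension for all $p,q$.*

Condition (iv) shows that the failure cannot be repaired by choosing a different map.

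Finally, for $1\le a\le r-1$ put
$$
Q^p_a=\operatorname{coker}\Big(\Lambda^{a-1}N\otimes\Lambda^{p-a}T_Z\otimes\operatorname{Sym}^{a-2}N^*\longrightarrow(F^p_a)^*\otimes\operatorname{Sym}^{a-1}N^*\Big).
$$
Here $\operatorname{Sym}^{-1}=0$. The map is multiplication by $\mathrm{id}\in N\otimes N^*$, followed by the inclusion $\Lambda^aN\otimes\Lambda^{p-a}T_Z\subset(F^p_a)^*$.

**Corollary D.** *The $Q^p_a$ are vector bundles on $Z$. There is a coherent sheaf $\mathcal Q^p$ on $X$, filtered with quotients $\iota_*Q^p_a$ for $1\le a\le\min(p,r-1)$, and a long exact sequence*
$$
\cdots\to H^q(\tilde X,\Lambda^pT_{\tilde X})\to H^q(X,\Lambda^pT_X)\to H^q(X,\mathcal Q^p)\to H^{q+1}(\tilde X,\Lambda^pT_{\tilde X})\to\cdots .
$$
*Hence, for $X$ compact, there is a long exact sequence*
$$
\cdots\to\mathrm{HH}^k(\tilde X)\to\mathrm{HH}^k(X)\to\bigoplus_{p+q=k}H^q(X,\mathcal Q^p)\to\mathrm{HH}^{k+1}(\tilde X)\to\cdots .
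$$

This answers the question of [RYY, §6.4]. The sequence given there has a term on the divisor $(r-1)E$ that is left uncomputed.

### 1.3. Method and credit

The main tool is a canonical filtration of $\Omega^p_{\tilde X}$ on $\tilde X$ itself, whose quotients have Koszul resolutions (Proposition 3.1). For $p=1$ it reduces to the classical sequence
$$
0\to\pi^*\Omega^1_X\to\Omega^1_{\tilde X}\to j_*\Omega^1_{E/Z}\to0 .
$$
Filtering forms by their order along $E$ also appears in [To]. The objects $V_k$ are suggested by the decompositions of Beilinson [Be] and Orlov [Or].

To my knowledge Proposition 3.1 and Theorems A, B and C are new. The descent of fibrewise trivial bundles used in Theorem B is classical. In Corollary D the case $p=1$ is classical, and the existence of a sequence of this shape can also be deduced from [To] and [LMPZ]. The contribution there is the explicit filtration of $\mathcal Q^p$.

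## 2. Standard facts

We often omit $\varpi^*$ in front of bundles on $Z$. We use the following facts.

**(S1)** One has $R\pi_*\mathcal O_{\tilde X}=\mathcal O_X$, and $\pi_*\mathcal O(m)=\mathcal I^m$ for $m\ge0$. Moreover
$$
R\varpi_*\mathcal O_E(k)=\begin{cases}\operatorname{Sym}^kN^*&k\ge0,\\ 0&-r<k<0,\\ \operatorname{Sym}^{-k-r}N\otimes\det N\,[1-r]&k\le-r.\end{cases}
$$

**(S2)** For a proper holomorphic map $f$ of manifolds and bounded complexes $G,M$ of $\mathcal O$-modules, $Rf_*G\otimes^LM\cong Rf_*(G\otimes^LLf^*M)$ [KS, Proposition 2.6.6].

**(S3)** If $G$ is coherent on $\tilde X$ and $z\in X$, then $(R^i\pi_*G(m))_z=0$ for $i>0$ and $m\gg0$. If $U$ is a vector bundle on $E$, then $R\varpi_*U$ is a perfect complex with derived fibres $R\Gamma(E_z,U|_{E_z})$. In particular, if $U$ has no higher cohomology on any fibre, then $R\varpi_*U$ is a vector bundle with fibres $H^0(E_z,U|_{E_z})$. See [BS, Chapters III and IV].

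**(S4)** Let $\xi:N^*(-1)\to\mathcal O_E$ be the tautological surjection. Its kernel is $\Omega^1_{E/Z}$. Contraction with $\xi$ gives exact sequences
$$
0\to\Omega^k_{E/Z}\to\Lambda^kN^*(-k)\xrightarrow{\ \xi\ }\Omega^{k-1}_{E/Z}\to0\qquad(1\le k\le r).
$$
Splicing them gives the Koszul resolutions
$$
0\to\Omega^k_{E/Z}\to\Lambda^kN^*(-k)\to\dots\to N^*(-1)\to\mathcal O_E\to0.\tag{2}
$$

**(S5)** (Rigidity of Tor [Au, Li].) If $M,M'$ are finitely generated modules over a regular local ring and $\operatorname{Tor}_1(M,M')=0$, then $\operatorname{Tor}_i(M,M')=0$ for all $i\ge1$.

## 3. The pole-order filtration

Fix $p$, and drop it from $F^p_a$ and $A^p_{a,k}$. The map $\pi^*\Omega^p_X\to\Omega^p_{\tilde X}$ is injective and is an isomorphism off $E$. Inside the sheaf of meromorphic $p$-forms on $\tilde X$ define, for $a\ge0$,
$$
G_a=\Omega^p_{\tilde X}(\log E)\cap(\pi^*\Omega^p_X)(aE),\qquad P_a=\Omega^p_{\tilde X}\cap G_a .
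$$

Let $U_a\subset\Omega^{p-1}_E$ be the subbundle spanned by products with at least $p-a$ factors in $\varpi^*\Omega^1_Z$. Then $U_0=0$ and $U_a/U_{a-1}=\Omega^{a-1}_{E/Z}\otimes\Omega_Z^{p-a}$.

For $1\le a\le r$ let $\rho_a$ be the surjection
$$
\rho_a:\ F_a(-a)\longrightarrow\Lambda^aN^*(-a)\otimes\Omega_Z^{p-a}\xrightarrow{\ \xi\otimes1\ }\Omega^{a-1}_{E/Z}\otimes\Omega_Z^{p-a}.
$$
Its kernel $B_a$ is a vector bundle on $E$:
$$
0\to B_a\to F_a(-a)\xrightarrow{\ \rho_a\ }\Omega^{a-1}_{E/Z}\otimes\Omega_Z^{p-a}\to0.\tag{3}
$$
Splice (3) with the sequence (2) for $k=a-1$, tensored with $\Omega_Z^{p-a}$. This gives an exact sequence
$$
0\to B_a\to A_{a,a}(-a)\to A_{a,a-1}(1-a)\to\dots\to A_{a,1}(-1)\to A_{a,0}\to0,\tag{4}
$$
whose last term is $A_{a,0}=\varpi^*\Omega_Z^{p-a}$.

**Proposition 3.1.** *One has*
$$
\pi^*\Omega^p_X=P_0\subset P_1\subset\dots\subset P_{r-1}=\Omega^p_{\tilde X},\qquad P_a/P_{a-1}\cong j_*B_a .
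$$
*More precisely, the residue map gives exact sequences*
$$
0\to P_a\to G_a\to j_*U_a\to0,\tag{5}
$$
*and the quotient of the sequence (5) for $a$ by the one for $a-1$ is $j_*$ of (3).*

*Proof.* Choose coordinates $x_1,\dots,x_r,z_1,\dots,z_d$ on $X$ with $Z=\{x=0\}$. By symmetry it suffices to work in the chart of $\tilde X$ where $x_1=t$ and $x_i=tu_i$ for $i\ge2$. Put $\theta_i=dx_i/t$, so that
$$
\theta_1=\frac{dt}{t},\qquad \theta_i=u_i\frac{dt}{t}+du_i\quad(i\ge2).
$$
The forms $\theta_I\wedge dz_J$ with $|I|+|J|=p$ are a basis of $\Omega^p_{\tilde X}(\log E)$. The forms $dx_I\wedge dz_J=t^{|I|}\theta_I\wedge dz_J$ are a basis of $\pi^*\Omega^p_X$. Hence $G_a$ has the basis
$$
t^{\max(|I|-a,0)}\,\theta_I\wedge dz_J=t^{-\min(|I|,a)}\,dx_I\wedge dz_J.\tag{6}
$$
In particular $G_0=P_0=\pi^*\Omega^p_X$, $G_r=\Omega^p_{\tilde X}(\log E)$ and $P_r=\Omega^p_{\tilde X}$.

*Leading coefficients.* For $a\ge1$ consider the globally defined map
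$$
\lambda_a:\ G_a\longrightarrow(\pi^*\Omega^p_X)(aE)|_E=\varpi^*(\Omega^p_X|_Z)(-a).
$$
Its kernel is $G_{a-1}$. It sends the element (6) to $dx_I\wedge dz_J\otimes t^{-a}$ if $|I|\ge a$, and to $0$ otherwise. So $G_a/G_{a-1}\cong j_*F_a(-a)$.

*Residues.* The bundle $U_a$ has the basis $du_{I'}\wedge dz_J$ with $I'\subset\{2,\dots,r\}$, $|I'|\le a-1$ and $|I'|+|J|=p-1$. The residue of (6) is zero if $|I|>a$, and lies in $U_{|I|}\subset U_a$ if $|I|\le a$. Each basis element of $U_a$ is the residue of
$$
\frac{dt}{t}\wedge du_{I'}\wedge dz_J=\theta_1\wedge\theta_{I'}\wedge dz_J\in G_a .
$$
This proves that (5) is exact.

*The map on quotients.* The sections $e_i=dx_i|_Z\otimes t^{-1}$ are a basis of $N^*(-1)$. Put $f_i=e_i-u_ie_1$ for $i\ge2$. Then $\xi(e_1)=1$ and $\xi(f_i)=0$, and the inclusion $\Omega^1_{E/Z}\subset N^*(-1)$ sends $du_i$ to $f_i$.

The map $F_a(-a)\to U_a/U_{a-1}$ induced by the residue kills $F_{a+1}(-a)$, by the previous paragraph. Since $du_i=\theta_i-u_i\theta_1$, its values on a basis of $(F_a/F_{a+1})(-a)$ are as follows.

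- For $|I'|=a-1$, the element $e_1\wedge f_{I'}\otimes dz_J$ is the class of $\lambda_a(\frac{dt}t\wedge du_{I'}\wedge dz_J)$. It maps to $f_{I'}\otimes dz_J$.
- For $|I'|=a$, the element $f_{I'}\otimes dz_J$ is the class of $\lambda_a(du_{I'}\wedge dz_J)$. It maps to $0$.

So the induced map is $\rho_a$, and the snake lemma gives $P_a/P_{a-1}\cong j_*B_a$.

Finally, $F_{r+1}=0$ and $\Omega^r_{E/Z}=0$, so $\rho_r$ is an isomorphism. Thus $B_r=0$ and $P_{r-1}=P_r=\Omega^p_{\tilde X}$. ∎

## 4. Proof of Theorem A

For $1\le a\le r-1$ put $\Sigma_a=\varpi^*\Omega_Z^{p-a}[-a]$, and let
$$
K_a=\big[A_{a,a}(-a)\to\dots\to A_{a,1}(-1)\big]
$$
be the middle part of (4), placed in degrees $0,\dots,a-1$. For $a>p$ the objects $B_a$, $\Sigma_a$ and $K_a$ all vanish.

**Lemma 4.1.** *The morphism $\gamma_a$ lifts to a morphism $\tilde\gamma_a:j_*\Sigma_a\to P_a$ such that the composite $j_*\Sigma_a\to P_a\to j_*B_a$ has cone $j_*K_a$.*

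*Proof.* The wedge product maps $\Omega_E^{a-1}\otimes\varpi^*\Omega_Z^{p-a}$ into $U_a$. So multiplication by $h^{a-1}$ factors through a morphism $\Sigma_a\to U_a[-1]$. Define $\tilde\gamma_a$ by applying $j_*$ and composing with the connecting morphism of (5). The sequence (5) maps into the residue sequence, so $\tilde\gamma_a$ lifts $\gamma_a$.

Let $\bar h$ be the image of $h$ in $H^1(E,\Omega^1_{E/Z})$, and let $\delta$ be the connecting morphism of (3). By Proposition 3.1 and the naturality of connecting morphisms, the composite $j_*\Sigma_a\to j_*B_a$ is $j_*g$, where
$$
g=\delta\circ(\bar h^{a-1}\otimes1):\ \Sigma_a\to B_a .
$$

On the other hand, (4) gives a distinguished triangle
$$
\Sigma_a\xrightarrow{\ g'\ }B_a\to K_a\to\Sigma_a[1]
$$
in which $g'$ is, up to sign, the Yoneda class of (4). Since (4) is a splice, $g'=\pm\,\delta\circ(\kappa\otimes1)$. Here $\kappa\in H^{a-1}(E,\Omega^{a-1}_{E/Z})$ is the class of (2) for $k=a-1$, and $\kappa=1$ if $a=1$.

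By (S1), $R\varpi_*$ kills $\Lambda^iN^*(-i)$ for $1\le i\le a-1$. So $\kappa$ induces an isomorphism $\mathcal O_Z\cong R\varpi_*\Omega^{a-1}_{E/Z}[a-1]$. Therefore $\bar h^{a-1}=u\kappa$ for a holomorphic function $u$ on $Z$. The class $\bar h^{a-1}$ is nonzero on every fibre $\mathbb P^{r-1}$, so $u$ has no zeros.

Thus $g$ and $g'$ differ by the automorphism $\pm u$ of $\Sigma_a$, and their cones are isomorphic. ∎

Put $Y_a=\pi^*\Omega^p_X\oplus\bigoplus_{1\le b\le a}j_*\Sigma_b$. The inclusion of $P_0$ and the $\tilde\gamma_b$ define a morphism $\psi_a:Y_a\to P_a$. Let $C_a$ be its cone. Then $C_0=0$ and $\psi_{r-1}=\psi^p$. Factor $\psi_a$ as
$$
Y_{a-1}\oplus j_*\Sigma_a\xrightarrow{\ \psi_{a-1}\oplus1\ }P_{a-1}\oplus j_*\Sigma_a\xrightarrow{\ (\mathrm{incl},\,\tilde\gamma_a)\ }P_a .
$$

The first arrow has cone $C_{a-1}$. Apply the octahedral axiom to $P_{a-1}\to P_{a-1}\oplus j_*\Sigma_a\to P_a$. It identifies the cone of the second arrow with the cone of $j_*\Sigma_a\to P_a/P_{a-1}$, which is $j_*K_a$ by Lemma 4.1. A second use of the octahedral axiom gives triangles
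$$
C_{a-1}\to C_a\to j_*K_a\to C_{a-1}[1].
$$

The term $A_{a,k}(-k)$ of $K_a$ sits in degree $a-k$. Filtering each $K_a$ by degree, we find that the cone of $\psi^p$ is an iterated extension of the objects
$$
j_*\big(\varpi^*A_{a,k}(-k)\big)[k-a],\qquad 1\le k\le a\le\min(p,r-1).
$$

Now apply the exact functor $R\pi_*(-\otimes^LV)$. By (S2),
$$
R\pi_*\big(j_*(\varpi^*A_{a,k}(-k))\otimes^LV\big)\cong\iota_*R\varpi_*\big(\varpi^*A_{a,k}\otimes Lj^*V(-k)\big)\cong\iota_*(A_{a,k}\otimes V_k).
$$
This proves the first assertion of Theorem A. Taking hypercohomology gives the long exact sequence and the spectral sequence. If $r=2$ or $p=1$, the only index that can occur is $(a,k)=(1,1)$. ∎

## 5. Proof of Theorem B, and examples

*Part 1.* By Theorem A, $D^p(V)$ involves only the $V_k$ with $1\le k\le\min(p,r-1)$. This gives sufficiency and the last assertion.

Conversely, suppose that $\Psi^p_V$ is an isomorphism for all $p\le s$. Let $1\le p\le s$ and assume inductively that $V_1=\dots=V_{p-1}=0$. In Theorem A only the index $(a,k)=(p,p)$ can contribute, and $A^p_{p,p}=\Lambda^pN^*$. Hence
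$$
0=D^p(V)\cong\iota_*(\Lambda^pN^*\otimes V_p).
$$
Since $\Lambda^pN^*$ has positive rank, $V_p=0$.

*Part 2.* The first statement follows from (S3), because a perfect complex vanishes exactly when all its derived fibres vanish. Pull-backs satisfy the condition for $s=r-1$ by (S1).

Conversely, assume the condition for $s=r-1$, and put $U=V|_{E_z}$. Beilinson's spectral sequence [Be] has terms
$$
E_1^{-k,q}=H^q(U(-k))\otimes\Omega^k_{\mathbb P^{r-1}}(k),\qquad 0\le k\le r-1,
$$
and converges to $U$ in degree $0$. Only the column $k=0$ is nonzero, so $U$ is trivial.

By (S3), $R^1\varpi_*(V|_E(m))=0$ for $m\ge0$. So $R^1\pi_*V(m+1)\to R^1\pi_*V(m)$ is onto for $m\ge0$. Descending induction on each stalk, starting from (S3), gives $R^1\pi_*V(1)=0$. Hence the maps
$$
(\pi_*V)_z\to(\varpi_*V|_E)_z\to H^0(E_z,U)
$$
are both onto.

Lift a basis of $H^0(E_z,U)$. The lifts form a frame of $V$ along $E_z$. Since $\pi$ is proper, they form a frame over the preimage of a neighbourhood of $z$. Therefore $W=\pi_*V$ is locally free and $\pi^*W\cong V$. ∎

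**Example 5.1 (twists by $E$).** Let $W$ be a vector bundle on $X$, and let $V=\pi^*W(mE)$ with $m\in\mathbb Z$. For connected $Z$ this includes every line bundle on $\tilde X$. Here $V_k=\iota^*W\otimes R\varpi_*\mathcal O_E(-m-k)$ is given by (S1), so all the terms on $Z$ in Theorem A are explicit.

Suppose $1\le m\le r-1$. Then $V_k=0$ for $0\le k\le r-1-m$. Also $R\pi_*V=W$, because $\mathcal O(mE)/\mathcal O$ is filtered by $\mathcal O_E(-1),\dots,\mathcal O_E(-m)$. Hence
$$
H^{p,q}(\tilde X,\pi^*W(mE))\cong H^{p,q}(X,W)\qquad\text{for }p+m\le r-1 .
$$

**Example 5.2 (logarithmic coefficients).** Let $V=\Omega^b_{\tilde X}(\log E)\otimes\pi^*W$ with $1\le b\le r-1$. The filtration $G_\bullet$ of $\Omega^b_{\tilde X}(\log E)$ and (S1) give $R\pi_*V=\Omega^b_X\otimes W$.

The map $\lambda_1$ for $1$-forms gives an exact sequence
$$
0\to\varpi^*\Omega^1_Z\to\Omega^1_{\tilde X}(\log E)|_E\to N^*(-1)\to0 .
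$$
So $V|_E$ is filtered by the bundles $\Lambda^cN^*(-c)\otimes\Omega_Z^{b-c}\otimes\iota^*W$ for $0\le c\le b$. Thus $V_0=\Omega^b_Z\otimes\iota^*W$, and $V_k=0$ for $1\le k\le r-1-b$. For $p+b\le r-1$, Theorem B gives
$$
H^{p,q}(\tilde X,V)\cong H^{p,q}(X,\Omega^b_X\otimes W)\oplus\bigoplus_{a=1}^{r-1}H^{p-a,q-a}(Z,\Omega^b_Z\otimes\iota^*W).
$$
For $W\neq0$ the bundle $V$ has negative degree on $E_z$, so it is not a pull-back.

## 6. Proof of Theorem C

### (i) implies (ii)

By (S5), $L\iota^*\mathcal M=\iota^*\mathcal M$. Since $\varpi$ is flat, $Lj^*L\pi^*\mathcal M=\varpi^*\iota^*\mathcal M$ is concentrated in degree $0$.

Let $t$ be a local equation of $E$. The cone of $t$ acting on $L\pi^*\mathcal M$ is $j_*Lj^*L\pi^*\mathcal M$. So $t$ acts surjectively on the coherent sheaf $L_i\pi^*\mathcal M$ for $i\ge1$. This sheaf is supported on $E$, so it vanishes by Nakayama's lemma.

Thus $L\pi^*\mathcal M=\pi^*\mathcal M$, and Theorem A with $V=L\pi^*\mathcal M$ gives (ii).

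### (ii) implies (iii) and (iv)

Taking cohomology sheaves in degree $0$ gives (iii). Twisting by $\mathcal L^m$ and taking hypercohomology gives (iv).

### (iii) implies (i)

The question is local near a point $z\in Z$. We use the coordinates of §3.

*Step 1: $\mathcal M$ has no nonzero local section killed by $\mathcal I$.* In every chart, $\pi^*(dx_1\wedge dx_2)$ lies in
$$
t^2\Omega^2_{\tilde X}(\log E)\subset t\,\Omega^2_{\tilde X}=\mathcal I\cdot\Omega^2_{\tilde X}.
$$
If $\mathcal Iv=0$, then $dx_1\wedge dx_2\otimes v$ therefore pulls back to zero. By (iii) for $p=2$ we get $v=0$.

*Step 2: the subsheaf $\mathcal T\subset\pi^*\mathcal M$ of sections killed by $\mathcal I$ is zero.* The sheaf $\mathcal T$ is a coherent $\mathcal O_E$-module. The conormal bundle $\mathcal O_E(1)$ is a subbundle of $\Omega^1_{\tilde X}|_E$. So there are inclusions
$$
\mathcal T(1)\subset\Omega^1_{\tilde X}\otimes\mathcal T\subset\Omega^1_{\tilde X}\otimes\pi^*\mathcal M .
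$$
By (iii) for $p=1$, the sheaf $\iota_*\varpi_*\mathcal T(1)$ embeds in $\Omega^1_X\otimes\mathcal M$. It is killed by $\mathcal I$, so it is zero by Step 1.

Choose a local presentation $0\to\mathcal K\to\mathcal O_X^b\to\mathcal M\to0$, and let $\mathcal K'$ be the image of $\pi^*\mathcal K$ in $\mathcal O^b_{\tilde X}$. Then
$$
\mathcal T(1)=\mathcal Tor_1^{\mathcal O_{\tilde X}}(\pi^*\mathcal M,\mathcal O_E)=\ker(\mathcal K'|_E\to\mathcal O_E^b).
$$
The map $\varpi^*\iota^*\mathcal K\to\mathcal K'|_E$ is onto. Hence $\mathcal T(1)$ is a quotient of
$$
\ker(\varpi^*\iota^*\mathcal K\to\mathcal O^b_E)=\varpi^*\mathcal Tor_1(\mathcal M,\mathcal O_Z),
$$
where the equality uses the flatness of $\varpi$. Since $\varpi_*\mathcal T(1)=0$, adjunction shows that the quotient map is zero. So $\mathcal T=0$.

*Step 3: conclusion.* Put $R=\mathcal O_{X,z}$, $I=\mathcal I_z$ and $M=\mathcal M_z$. Pull back a presentation $\mathcal O^c\to\mathcal O^b\to\mathcal M\to0$, twist it by $\mathcal O(m)$, and push it forward. For $m\gg0$ the result is still exact at $z$, by (S3). By (S1) this gives
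$$
I^m\otimes_RM\cong\big(\pi_*(\pi^*\mathcal M(m))\big)_z .
$$

By Step 2, $\pi^*\mathcal M(m)\to\pi^*\mathcal M$ is injective. So $I^m\otimes M\to(\pi_*\pi^*\mathcal M)_z$ is injective. This map factors through $M$, so $\operatorname{Tor}_1(R/I^m,M)=0$. By (S5), $\operatorname{Tor}_i(R/I^m,M)=0$ for all $i\ge1$.

Suppose that (i) fails at $z$, and let $l\ge1$ be maximal with $\operatorname{Tor}_l(R/I,M)\ne0$. Each $I^k/I^{k+1}$ is a nonzero free $R/I$-module. Hence $\operatorname{Tor}_{l+1}(R/I^{m-1},M)=0$, and
$$
0\ne\operatorname{Tor}_l(I^{m-1}/I^m,M)\hookrightarrow\operatorname{Tor}_l(R/I^m,M)=0 .
$$
This is a contradiction.

### (iv) implies (i)

We need the positivity of a partial Euler characteristic of Koszul homology, which is due to Serre and Lichtenbaum [Se, Li]. We include the argument because $H_0$ need not have finite length here.

**Lemma 6.1.** *Let $M$ be a finitely generated module over a noetherian local ring, and let $x=(x_1,\dots,x_r)$, $r\ge1$, lie in the maximal ideal. Assume that $H_i(x;M)$ has finite length for all $i\ge1$. Then*
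$$
\chi_1(x;M):=\sum_{i\ge1}(-1)^{i-1}\operatorname{length}H_i(x;M)\ \ge\ 0,
$$
*with equality only if $H_i(x;M)=0$ for all $i\ge1$.*

*Proof.* We use induction on $r$, the case $r=1$ being clear. Put $x'=(x_2,\dots,x_r)$, $M'=\ker(x_1:M\to M)$ and $M''=M/x_1M$. There is a long exact sequence of modules killed by $(x)$:
$$
\cdots\to H_{i-1}(x';M')\to H_i(x;M)\to H_i(x';M'')\to H_{i-2}(x';M')\to\cdots .
$$
At a non-maximal prime of $\operatorname{Supp}M$ containing $x$, the module $H_1(x;M)$ vanishes, so $x$ is an $M$-regular sequence there. Hence $H_i(x';M')$ for $i\ge0$ and $H_i(x';M'')$ for $i\ge1$ have finite length, and
$$
\chi_1(x;M)=\chi(x';M')+\chi_1(x';M'').
$$
Here $\chi$ is the full Euler characteristic. By Serre's theorem on multiplicities [Se, Chapter IV], $\chi(x';M')\ge0$, with equality exactly when $\dim M'<r-1$. The inequality follows by induction.

Suppose that equality holds and $M\neq0$. Then $\dim M'<r-1$, and $x'$ is $M''$-regular by induction. So $M''$ has depth at least $r-1$, and it has no nonzero submodule of dimension less than $r-1$.

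The module $\Gamma=\bigcup_k\ker(x_1^k:M\to M)$ has the same support as $M'$, so it maps to zero in $M''$. Thus $\Gamma\subset x_1M$. This gives $\Gamma=x_1\Gamma$, hence $\Gamma=0$. Therefore $x$ is $M$-regular. ∎

Now let $X$ be projective. By GAGA we may work algebraically. For a projective manifold $Y$ and a class $G$ in its Grothendieck group, put
$$
\chi_y(Y,G)=\sum_p y^p\,\chi(Y,\Omega^p_Y\otimes G).
$$

Assume (iv), and suppose that $S=\operatorname{Supp}\mathcal Tor_1(\mathcal M,\mathcal O_Z)$ is nonempty, of dimension $\sigma$. Put
$$
\tau=\sum_{i\ge1}(-1)^{i-1}[L_i\pi^*\mathcal M],\qquad \varepsilon=\sum_{i\ge1}(-1)^{i-1}[L_i\iota^*\mathcal M].
$$
Apply the proof that (i) implies (ii) over $X\setminus S$. It shows that the sheaves in $\tau$ are supported on $\pi^{-1}(S)$, and those in $\varepsilon$ on $S$.

Theorem A gives an identity of Euler characteristics for the derived pull-backs of $\mathcal M\otimes\mathcal L^m$. Condition (iv) gives the same identity for the ordinary pull-backs. Subtracting,
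$$
\chi_y(\tilde X,\tau\otimes\pi^*\mathcal L^m)=\Big(\sum_{a=1}^{r-1}(-y)^a\Big)\,\chi_y(Z,\varepsilon\otimes\mathcal L^m).\tag{7}
$$
Both sides are polynomials in $m$, so (7) holds for all $m$. We apply $\Delta^\sigma$, where $\Delta f(m)=f(m)-f(m-1)$, and compare the orders of vanishing at $y=-1$.

*The right side.* The bundle $\Omega^p_Z$ has rank $\binom dp$. The formula for the leading coefficient of a Hilbert polynomial gives
$$
\Delta^\sigma\chi_y(Z,\varepsilon\otimes\mathcal L^m)=c\,(1+y)^d,\qquad c=\sum_{S'}\deg_{\mathcal L}(S')\,\chi_1(x;\mathcal M_{\eta}).
$$
Here $S'$ runs over the $\sigma$-dimensional components of $S$, $\eta$ is the generic point of $S'$, and $x$ is a regular sequence generating $\mathcal I_\eta$. Lemma 6.1 shows that $c>0$. The first factor on the right of (7) equals $r-1\neq0$ at $y=-1$. So, after applying $\Delta^\sigma$, the right side vanishes to order exactly $d$.

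*The left side.* Let $G$ be a coherent sheaf supported on $\pi^{-1}(S)$. For general $H\in|\mathcal L|$, the divisor $\pi^{-1}H$ contains no associated point of $G$, so the sequence
$$
0\to G\otimes\pi^*\mathcal L^{-1}\to G\to G|_{\pi^{-1}H}\to0
$$
is exact. Repeating this $\sigma$ times gives
$$
\Delta^\sigma\chi_y(\tilde X,G\otimes\pi^*\mathcal L^m)=\chi_y(\tilde X,G'),
$$
where $G'$ is supported on finitely many fibres of $\pi$. In particular $\dim\operatorname{Supp}G'\le r-1$.

Let $\alpha_1,\dots,\alpha_n$ be the Chern roots of $\Omega^1_{\tilde X}$. By Hirzebruch–Riemann–Roch,
$$
\chi_y(\tilde X,G')=\int_{\tilde X}\operatorname{ch}(G')\operatorname{td}(\tilde X)\prod_{i=1}^n\big((1+y)+y(e^{\alpha_i}-1)\big).
$$
The class $\operatorname{ch}(G')$ starts in codimension at least $n-r+1$. So only the terms with at most $r-1$ factors $e^{\alpha_i}-1$ contribute. Each of them is divisible by $(1+y)^{n-r+1}=(1+y)^{d+1}$.

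Thus, after applying $\Delta^\sigma$, the left side of (7) vanishes to order at least $d+1$. This contradiction shows that $S$ is empty, and Theorem C is proved. ∎

## 7. Proof of Corollary D

Each $j_*B_a$ has local projective dimension at most one, and $P_{r-1}$ is locally free. By descending induction all the $P_a$ are locally free. Since $\mathcal Ext^1(j_*B_a,\mathcal O_{\tilde X})=j_*B_a^*(-1)$, dualizing Proposition 3.1 gives
$$
\Lambda^pT_{\tilde X}=P_{r-1}^*\subset\dots\subset P_0^*=\pi^*\Lambda^pT_X,\qquad P_{a-1}^*/P_a^*\cong j_*B_a^*(-1).
$$

Dualizing (4) and twisting by $\mathcal O_E(-1)$ gives a resolution
$$
0\to A_{a,0}^*(-1)\to A_{a,1}^*\to\dots\to A_{a,a-1}^*(a-2)\to A_{a,a}^*(a-1)\to B_a^*(-1)\to0 .
$$
All the twists are at least $-1$. So the terms $A^*_{a,k}(k-1)$ have no higher cohomology on the fibres of $\varpi$. Working from the left, the same holds for all the syzygy bundles and for $B_a^*(-1)$.

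By (S3), $R\varpi_*B_a^*(-1)$ is therefore a vector bundle, and the resolution stays exact under $\varpi_*$. The transpose of contraction with $\xi$ is multiplication by $\mathrm{id}\in N\otimes N^*=\varpi_*N(1)$. So (S1) gives
$$
R\varpi_*B_a^*(-1)=Q^p_a .
$$

It follows that $\pi^*\Lambda^pT_X/\Lambda^pT_{\tilde X}$ has no higher direct images under $\pi$, and that
$$
\mathcal Q^p:=\pi_*\big(\pi^*\Lambda^pT_X/\Lambda^pT_{\tilde X}\big)
$$
is filtered with quotients $\iota_*Q^p_a$. Since $R\pi_*\pi^*\Lambda^pT_X=\Lambda^pT_X$, the cohomology sequence of the inclusion $\Lambda^pT_{\tilde X}\subset\pi^*\Lambda^pT_X$ is the first sequence of Corollary D.

The second sequence follows by summing over $p+q=k$ and using the Hochschild–Kostant–Rosenberg decomposition $\mathrm{HH}^k(Y)\cong\bigoplus_{p+q=k}H^q(Y,\Lambda^pT_Y)$ [BF]. ∎

**Remark 7.1.** In codimension two the correction term is a single bundle:
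$$
\mathcal Q^p=\iota_*\big(\Lambda^pT_X|_Z\,/\,\Lambda^pT_Z\big).
$$

**Remark 7.2.** The exact sequence cannot be replaced by a formula for $\mathrm{HH}^\bullet(\tilde X)$ that depends only on $X$ and the abstract pair $(Z,N)$. Let $X$ be the Hirzebruch surface $\mathbb F_1$ and let $Z=\{z\}$. The space $H^0(X,T_X)$ has dimension $6$. Evaluation at $z$ has rank $1$ if $z$ lies on the negative section, and rank $2$ otherwise. So $\mathrm{HH}^1(\tilde X)=H^0(\tilde X,T_{\tilde X})$ has dimension $5$ in the first case and $4$ in the second.

## References

- [Au] M. Auslander, *Modules over unramified regular local rings*, Illinois J. Math. 5 (1961).
- [Be] A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).
- [BF] R.-O. Buchweitz, H. Flenner, *The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah–Chern character*, Adv. Math. 217 (2008).
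- [BS] C. Bănică, O. Stănăşilă, *Algebraic Methods in the Global Theory of Complex Spaces*, Wiley, 1976.
- [GNA] F. Guillén, V. Navarro Aznar, *Un critère d'extension des foncteurs définis sur les schémas lisses*, Publ. Math. IHÉS 95 (2002).
- [Gr] M. Gros, *Classes de Chern et classes de cycles en cohomologie de Hodge–Witt logarithmique*, Mém. Soc. Math. France 21 (1985).
- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [Li] S. Lichtenbaum, *On the vanishing of Tor in regular local rings*, Illinois J. Math. 10 (1966).
- [LMPZ] S. Lapointe, M. Matviichuk, B. Pym, B. Zupancic, *Weighted blowups and 3d Poisson desingularizations*, arXiv:2604.16698.
- [LR] W. Liu, S. Rao, *Bimeromorphic invariance of $\partial\bar\partial$-property and blow-up formulae I: counterexamples and derived category approach*, arXiv:2609.23469.
- [Me] L. Meng, *Mayer–Vietoris systems and their applications*, preprint; *Blow-up formulae for twisted cohomologies with supports*, arXiv:2010.03102.
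- [Or] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
- [Po] A. Polishchuk, *Algebraic geometry of Poisson brackets*, J. Math. Sci. 84 (1997).
- [RYY] S. Rao, S. Yang, X. Yang, *Dolbeault cohomologies of blowing up complex manifolds II: bundle-valued case*, J. Math. Pures Appl. 133 (2020); arXiv:1809.07277.
- [RYYY] S. Rao, S. Yang, X. Yang, X. Yu, *Hodge cohomology on blow-ups along subvarieties*, arXiv:1907.13281.
- [Se] J.-P. Serre, *Local Algebra*, Springer, 2000.
- [St] J. Stelzig, *The double complex of a blow-up*, arXiv:1808.02882.
- [To] B. Totaro, *Bott vanishing for Fano 3-folds*, arXiv:2302.08142.
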